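\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\Hom}{{\rm{Hom}}}
\newcommand{\End}{{\rm{End}}}

\begin{document}

\title[Endomorphisms of trees]{Endomorphisms of trees: a short proof of a
theorem of Csikv\'ari and Lin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of
Csikv\'ari and Lin that every tree $T_n$ on $n$ vertices satisfies
$$|\End(P_n)|\leq|\End(T_n)|\leq|\End(S_n)|,$$
where $P_n$ is the path and $S_n$ is the star. The proof uses no tree
transformations, and it shows that both extremal trees are unique.

The upper bound reduces to Bernoulli's inequality. For the lower bound we put
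linearly increasing weights on at most four pendant paths of $T_n$. This gives
$$\hom(T'_n,T_n)>\Bigl(n+1-\frac32\sqrt n\Bigr)2^{n-1}\geq|\End(P_n)|$$
for any two trees $T'_n$ and $T_n\neq P_n$ on $n$ vertices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All graphs in this paper are finite and simple. We write $N(v)$ for the
neighborhood and $d(v)$ for the degree of a vertex $v$. A map
$f:V(H)\to V(G)$ is a \emph{homomorphism} if it sends every edge of $H$ to an
edge of $G$. These maps form the set $\Hom(H,G)$, whose size is $\hom(H,G)$,
and the elements of $\End(G)=\Hom(G,G)$ are the \emph{endomorphisms} of $G$.
The subscript of a tree is always its number of vertices; $P_n$ is the path and
$S_n$ is the star. Logarithms are natural.

Endomorphisms of paths can be counted exactly, see Lin and Zeng~\cite{lz}. For
arbitrary trees, Csikv\'ari and Lin \cite[Theorem~1.8]{cl} found the extremal
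values.

\begin{Th}[Csikv\'ari--Lin]\label{main}
Every tree $T_n$ satisfies
$$|\End(P_n)|\leq|\End(T_n)|\leq|\End(S_n)|.$$
\end{Th}

They gave two proofs of the upper bound. One is a direct count with several
cases. The other uses Sidorenko's inequality $\hom(T_m,G)\leq\hom(S_m,G)$
\cite{si}, of which there are now short proofs \cite{lp,lm}. The lower bound is
the hard part, and they obtained it from the chain
\begin{equation}\label{chain}
\hom(P_n,P_n)\leq\hom(T_n,P_n)\leq\hom(T_n,T_n).
\end{equation}
The first inequality of \eqref{chain} is proved in \cite{cl,cl2} by tree
transformations. It says that the path maximizes the expected range of a
tree-indexed random walk; see \cite{wxz,zh} for this point of view, and
\cite{gm} for another treatment of even $n$. For the second inequality,
Csikv\'ari and Lin handle trees with three leaves by showing that the
KC-transformation does not decrease the number of homomorphisms from a starlike
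tree. For trees with more leaves they combine a reduction to four leaves, a
further transformation called the LS-switch, and an entropy bound for Markov
chains.

Of these tools we keep only the idea of the entropy bound, in a linear form
which we prove from scratch. We neither use nor reprove the inequalities
\eqref{chain}. The point is that there is room to spare. Each end of $P_n$
lowers $|\End(P_n)|/2^{n-1}$ by about $0.8\sqrt n$ from the value $n$. In any
other tree a vertex of degree at least three makes up for two leaves, so at
most one end causes a loss of this order, and a rough estimate of that loss is
enough.

To make this precise, call a path $x_1x_2\dots x_k$ in a tree a \emph{pendant
path of order $k$} if $x_1$ is a leaf and $x_2,\dots,x_k$ have degree two. In
particular, a leaf is a pendant path of order $1$. Set
$$c(1)=\frac5{12}\qquad\text{and}\qquad c(k)=\frac k2\quad\text{for }k\geq2.$$

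\begin{Th}\label{pendant}
Let $T_n\neq P_n$ be a tree containing $r\geq1$ vertex-disjoint pendant paths
of orders $k_1,\dots,k_r$, and let
$$\delta=1-\frac12\sum_{i=1}^r\frac{k_i}{k_i+1}.$$
Then for every tree $T_m$ with $m\geq2$ we have
$$\hom(T_m,T_n)>2^{m-1}\biggl(n-\sum_{i=1}^rc(k_i)-(m-1)\delta\biggr).$$
\end{Th}

Section~\ref{from trees} contains the proof of Theorem~\ref{pendant}. In
Section~\ref{endo} we prove Theorem~\ref{main}, and show that its inequalities
are strict unless $T_n=P_n$ or $T_n=S_n$, respectively. Section~\ref{open}
mentions two questions which our argument does not settle.

\section{Homomorphisms from trees}\label{from trees}

\subsection{Vertex weights and homomorphisms}

\begin{Lemma}\label{weights}
Let $G$ be a graph without isolated vertices, let $\varphi$ be a positive
function on $V(G)$, and let
$$s(x)=\frac12\sum_{y\in N(x)}\varphi(y).$$
Then for every tree $T_m$ we have
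$$\hom(T_m,G)\geq2^{m-1}\sum_{x\in V(G)}\varphi(x)s(x)
\bigl(1-m\log\varphi(x)+(m-2)\log s(x)\bigr).$$
\end{Lemma}

\begin{proof}
Give each $f\in\Hom(T_m,G)$ the weight
$$w(f)=\prod_{v\in V(T_m)}\varphi(f(v))\,s(f(v))^{1-d(v)}.$$
Root $T_m$ at an arbitrary vertex $v$, and let $u^-$ be the parent of a vertex
$u\neq v$. The root has $d(v)$ children and every other vertex $u$ has
$d(u)-1$, so
$$w(f)=\varphi(f(v))\,s(f(v))\prod_{u\neq v}\frac{\varphi(f(u))}{s(f(u^-))}.$$
Fix $f(v)=x$ and sum over $f(u)\in N(f(u^-))$ for each $u\neq v$, taking
children before their parents. Each of these $m-1$ summations gives a factor
$2$. Hence, for all $v\in V(T_m)$ and $x\in V(G)$,
\begin{equation}\label{marginal}
\sum_{f:\,f(v)=x}w(f)=2^{m-1}\varphi(x)s(x).
\end{equation}
Since $1\geq t-t\log t$ for every $t>0$, we have
$$\hom(T_m,G)\geq\sum_fw(f)-\sum_{v}\sum_fw(f)
\bigl(\log\varphi(f(v))+(1-d(v))\log s(f(v))\bigr).$$
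Now evaluate the sums over $f$ by \eqref{marginal}, and use
$\sum_v(1-d(v))=2-m$.
\end{proof}

\begin{Rem}
The method of this lemma is not new. Up to normalization, $w$ is the law of the
stationary tree-indexed Markov chain \cite{bp} with transition probabilities
$\varphi(y)/(2s(x))$, and the lemma is a linearization of the entropy bound of
\cite[Remark~3.2]{cl} for this chain. Levin and Peres \cite{lp} derive such
bounds by a similar change of measure.
\end{Rem}

\subsection{Weights on pendant paths}

\begin{proof}[Proof of Theorem~\ref{pendant}]
Deleting the $r$ pendant paths from $T_n$ leaves a tree $C$. Each of the paths
is joined to $C$ by one edge, at its last vertex: an edge between two of the
paths would force $T_n=P_n$. We apply Lemma~\ref{weights} with $\varphi=1$ on
$C$, and with
$$\varphi(x_j)=\frac j{k+1}\qquad(1\leq j\leq k)$$
on each of the given paths $x_1\dots x_k$. Let us estimate the contributions to
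the sum in the lemma.

On a path $x_1\dots x_k$ we have $s(x_j)=\varphi(x_j)$ for every $j$, including
$j=1$ and $j=k$. So $x_j$ contributes $\eta(j/(k+1))$, where
$$\eta(t)=t^2(1-2\log t).$$
For $0<t<1$ the inequality $\log t<t-1$ gives
$$\eta(t)+\eta(1-t)>t^2(3-2t)+(1-t)^2(1+2t)=1.$$
Summing this over $t=j/(k+1)$, we see that the path contributes more than
$k/2$. If $k=1$, it contributes $(1+2\log2)/4>7/12$, because $\log 2>2/3$. Thus
for every $k$ the contribution of the path exceeds $k-c(k)$.

A vertex $x$ of $C$ contributes
$$s(x)+(m-2)s(x)\log s(x)\geq1+(m-1)(s(x)-1),$$
because $t\log t\geq t-1$ and $m\geq2$. Since $C$ has $|V(C)|-1$ edges,
$$\sum_{x\in V(C)}s(x)=|V(C)|-1+\frac12\sum_{i=1}^r\frac{k_i}{k_i+1}
=|V(C)|-\delta.$$
So $C$ contributes at least $|V(C)|-(m-1)\delta$. The theorem follows by adding
up, as $|V(C)|+\sum_ik_i=n$.
\end{proof}

\begin{Rem}
Our weights are modeled on the Perron vectors of the trees with largest
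eigenvalue $2$, which were classified by Smith \cite{sm}. Related weights on
short pendant paths occur in the Markov chains of \cite[Section~5]{cl}. What
matters below is that we also allow $\delta>0$, and a pendant path whose order
grows with $n$.
\end{Rem}

\section{Endomorphisms of arbitrary trees}\label{endo}

In this section we prove the two halves of Theorem~\ref{main}. For $n\leq3$
there is only one tree on $n$ vertices, so we assume throughout that $n\geq4$.

\subsection{The star is maximal}

The direct proof in \cite{cl} builds an endomorphism greedily from one vertex.
If we start from an edge instead, no cases are needed.
\medskip

\noindent\textbf{Theorem~\ref{main}} (Upper bound). \emph{If $T_n\neq S_n$, then
$|\End(T_n)|<|\End(S_n)|$.}

\begin{proof}
A fixed edge of $T_n$ can be mapped into $T_n$ in $2(n-1)$ ways. Add the other
$n-2$ vertices one at a time, each adjacent to an earlier one. All degrees of
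$T_n$ are at most $n-2$, so each new vertex has at most $n-2$ possible images.
By Bernoulli's inequality $\bigl(1+\frac1{n-2}\bigr)^{n-2}\geq2$, and hence
$$|\End(T_n)|\leq2(n-1)(n-2)^{n-2}\leq(n-1)^{n-1}.$$
The star has $(n-1)^{n-1}$ endomorphisms fixing its center, and $n-1$ others.
\end{proof}

\subsection{The path is minimal}

We first need an estimate for the path itself. The identity \eqref{exact} in
its proof, together with the derivation, is taken from Lin and Zeng \cite{lz}.

\begin{Lemma}\label{path}
For $n\geq4$ we have
$$|\End(P_n)|\leq\Bigl(n+1-\frac32\sqrt n\Bigr)2^{n-1}.$$
\end{Lemma}

\begin{proof}
Let $a_k$ be the number of walks with $k$ steps in $P_n$, and let $b_k$ be the
number of those which start at a given leaf. A walk can be extended backwards
by one step in two ways, or in one way if it starts at a leaf. So $a_0=n$ and
$a_{k+1}=2a_k-2b_k$. For $k\leq n-1$, the number $b_k$ counts the $\pm1$
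sequences of length $k$ with nonnegative partial sums. By the reflection
principle, $\binom ki-\binom k{i-1}$ of these have exactly $i$ negative terms,
for $0\leq i\leq k/2$. Hence $b_k=\binom k{\lfloor k/2\rfloor}$, and
\begin{equation}\label{exact}
\frac{|\End(P_n)|}{2^{n-1}}=\frac{a_{n-1}}{2^{n-1}}=n-\sum_{k=0}^{n-2}u_k,
\qquad\text{where }u_k=\frac1{2^k}\binom k{\lfloor k/2\rfloor}.
\end{equation}
We have $u_0+u_1+u_2=2$. For $k\geq3$ put $j=\lceil k/2\rceil$. Since
$\bigl(\frac{2i-1}{2i}\bigr)^2\geq\frac{i-1}i$ and $2j\leq k+1$,
$$u_k=\frac38\prod_{i=3}^j\frac{2i-1}{2i}\geq\frac38\sqrt{\frac2j}
\geq\frac3{4\sqrt{k+1}}\geq\frac32\bigl(\sqrt{k+2}-\sqrt{k+1}\bigr).$$
So the sum in \eqref{exact} is at least $2+\frac32(\sqrt n-2)=\frac32\sqrt n-1$.
\end{proof}

We prove the lower bound in a stronger form, in which the source tree is
arbitrary.
\medskip

\noindent\textbf{Theorem~\ref{main}} (Lower bound). \emph{Let $T'_n$ and
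$T_n\neq P_n$ be trees. Then}
$$\hom(T'_n,T_n)>|\End(P_n)|.$$
\emph{In particular, $|\End(T_n)|>|\End(P_n)|$.}

\begin{proof}
Put $h=\hom(T'_n,T_n)/2^{n-1}$ and $B=n+1-\frac32\sqrt n$. By Lemma~\ref{path}
it suffices to show that $h>B$. The tree $T_n$ has at least three leaves. We
choose pendant paths in it and apply Theorem~\ref{pendant} with $m=n$.
\medskip

\noindent\textbf{Case 1: at least four leaves.} Choose four leaves. Then
$\delta=0$, and
$$h>n-\frac53>n-2\geq B.$$

\noindent\textbf{Case 2: three leaves and $4\leq n\leq8$.} Choose the three
leaves. Then $\delta=1/4$, and
$$h>n-\frac54-\frac{n-1}4=B+\frac{(\sqrt n-2)(4-\sqrt n)}4\geq B.$$

\noindent\textbf{Case 3: three leaves and $n\geq9$.} The tree consists of a
vertex of degree three and three pendant paths. The longest of these has order
at least $(n-1)/3\geq\sqrt n-1$. So, with $L=\lfloor\sqrt n\rfloor$, we can
choose disjoint pendant paths of orders $L-1$, $1$ and $1$. Then
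$\delta=1/(2L)$, and since $c(k)\leq k/2$,
\begin{align*}
h&>n-\frac{L+1}2-\frac{n-1}{2L}
=n-\frac12-\sqrt n+\frac{1-(\sqrt n-L)^2}{2L}\\
&>n-\frac12-\sqrt n=B+\frac{\sqrt n-3}2\geq B.\qedhere
\end{align*}
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{Rem}
The choice made in Case~1 works for every $m\geq2$. If $T_n$ has at least four
leaves, it gives $\hom(T_m,T_n)>(n-\frac53)2^{m-1}$. For $m\geq3$ the
right-hand side exceeds $(n-2)2^{m-1}+1$, and so
$$\hom(T_m,T_n)\geq(n-2)2^{m-1}+2.$$
For $m\leq2$ this holds with equality. Thus we also recover
\cite[Theorem~5.2]{cl}.
\end{Rem}

\section{Open problems}\label{open}

Csikv\'ari and Lin \cite[Conjecture~1.7]{cl} conjectured that
$\hom(T_m,P_n)\leq\hom(T_m,T_n)$ for all trees $T_m$ and $T_n$ with $n\geq5$.
They reduced this to the case where $T_n$ is a path with an extra leaf at its
second vertex. In this tree every choice of pendant paths has $\delta>0$, so
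Theorem~\ref{pendant} says nothing once $m$ is large compared with $n$.

Cases~1 and~3 above show that for $n\geq9$ every tree $T_n\neq P_n$ has at
least $(\sqrt n-3)2^{n-2}$ more endomorphisms than the path. This suggests the
following question.

\begin{Prob}
For each $n$, which tree on $n$ vertices has the second smallest number of
endomorphisms?
\end{Prob}

\end{document}
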